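\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title{The maximum spectral radius of uniform hypergraphs\\ whose shadow lies in an arbitrary minor-closed class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\GG$ be any proper minor-closed class of graphs and let $k\ge3$. We prove that the maximum spectral radius of an $n$-vertex $k$-uniform hypergraph with shadow in $\GG$ is either bounded or equal to $cn^{i/k}+O(n^{(i-1)/k})$. The integer $i$ is read off from the excluded minors. The constant $c$ is given by a variational formula, can be computed to any precision, and is algebraic when $k=3$. In the unbounded case, every large extremal hypergraph is the clique hypergraph of the join of a clique with a graph of bounded bandwidth, apart from boundedly many exceptional vertices, and there are no exceptional vertices when $i=k-1$. Outside a critical case, each residue class of $n$ modulo some integer has an extremal family obtained by repeating one fixed component, and on that class the maximum is an algebraic function of $n$. In the critical case such a description can fail: for every $k\ge3$ we exhibit a class in which the light part of every extremal hypergraph has a pendant path of length $\Theta(\log n)$.
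\end{abstract}

\noindent
\textbf{Keywords:} uniform hypergraph, spectral radius, clique tensor, minor-closed class, spectral extremal problem\\
\textbf{AMS subject classification 2020:} 05C65, 05C50, 05C83

\section{Introduction}\label{sec:intro}

The study of the largest eigenvalue in minor-closed classes began with planar graphs. Boots and Royle~\cite{BR} and Cao and Vince~\cite{CV} proposed $K_2\vee P_{n-2}$ as the extremal graph, where $\vee$ is the join, and Tait and Tobin~\cite{TT} confirmed this for large $n$. Tait~\cite{T} treated $K_t$-minor-free graphs, $K_{s,t}$-minor-free graphs and graphs of bounded Colin de Verdi\`ere parameter, and Zhai and Lin~\cite{ZL} completed the case of $K_{s,t}$. Zhai, Fang and Lin~\cite{ZFL} then found the principle behind these results. Whichever minors are excluded, provided that all stars remain in the class, the maximum has order $\sqrt n$ and every large extremal graph has a dominating clique of a prescribed size.

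For hypergraphs, with the adjacency tensor of Cooper and Dutle~\cite{CD}, the known results concern particular classes. Ellingham, Lu and Wang~\cite{ELW} solved the outerplanar $3$-uniform problem. Liu and O~\cite{LO} determined, for every $k$ and large $n$, the extremal $k$-uniform hypergraphs whose shadow has no $K_t$ minor or no $K_{s,t}$ minor; we refer to their paper for the planar case and for related work on the clique tensor of Liu and Bu~\cite{LB}. Their results show that, once $k\ge3$, even the order of magnitude depends on the excluded minor. In this paper we determine the order, the leading constant and the structure of the extremal hypergraphs for all minor-closed classes.

Throughout, $k\ge3$ is fixed, and $\GG$ is a fixed minor-closed class that contains all edgeless graphs but not all graphs. It has finitely many excluded minors~\cite{RS}. We write $|G|$ for the order of $G$ and $x^F=\prod_{v\in F}x_v$. The \emph{spectral radius} of a $k$-uniform hypergraph $\HH$ is
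\begin{equation}\label{eq:var}
\rho(\HH)=\max\Bigl\{k\sum_{F\in E(\HH)}x^F:\ x\ge0,\ \sum_vx_v^k=1\Bigr\},
\end{equation}
and a maximizer is a \emph{Perron vector}. For connected $\HH$ it is unique and positive~\cite{CD,FGH}. Two vertices are adjacent in the \emph{shadow} of $\HH$ if some edge contains both. Let $\CC_k(G)$ be the hypergraph of $k$-cliques of a graph $G$. Let $\rho_k(n,\GG)$ be the maximum of $\rho(\HH)$ over $n$-vertex $k$-uniform hypergraphs with shadow in $\GG$, and call the maximizers \emph{extremal}.

For $\ell\ge1$, let $\tau_\ell$ be the least number of vertices whose deletion from some excluded minor of $\GG$ leaves only components of order at most $\ell$. Thus $\tau_1$ is the least vertex cover number of an excluded minor. Put
\begin{equation}\label{eq:par}
j=\min\{\ell:\ 1\le\ell\le k-1,\ \tau_\ell+\ell>k\},\qquad i=k-j,\qquad a=\tau_j-1,
\end{equation}
if the minimum exists. Then $a\ge i$. If $j\ge2$, then $k-j<\tau_j\le\tau_{j-1}\le k-j+1$, so $a=i$ and $\tau_{j-1}=\tau_j$.

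A graph $H$ is \emph{admissible} if $K_a\vee H\in\GG$, and \emph{repeatable} if $K_a\vee mH\in\GG$ for all $m$. It is \emph{covered} if each of its vertices lies in a $j$-clique. Let $S_r(H,z)$ be the sum of $z^Q$ over the $r$-cliques $Q$ of $H$. We use the \emph{capacity} of Liu and O~\cite{LO}, normalized as follows:
\[
\EE(H)=\max\Bigl\{S_j(H,z)^{k/i}:\ z\ge0,\ \sum_vz_v^k=1\Bigr\},\qquad
\gamma=\sup_{F\text{ repeatable}}\frac{\EE(F)}{|F|}.
\]
For $j=1$ we have $\EE(H)=|H|$ and $\gamma=1$.

\begin{thm}\label{thm:value}
If $j$ does not exist, then $\rho_k(n,\GG)=O(1)$. Otherwise
\[
\rho_k(n,\GG)=c\,n^{i/k}+O\bigl(n^{(i-1)/k}\bigr),\qquad
c=\binom ai\Bigl(\frac{i\gamma}{a}\Bigr)^{i/k}j^{\,j/k}\in(0,\infty).
\]
The constant $c$ can be computed to any precision from $k$ and the excluded minors. It is algebraic if $j\le2$, and hence whenever $k=3$.
\end{thm}

For $K_t$ and $K_{s,t}$ this gives the exponents found in~\cite{LO}. In general the dependence on $k$ is less regular. If the excluded minor is $K_2\vee3K_2$, then $a=4$ and the order is $n^{4/5}$ for $k=5$, while $a=1$ and the order is $n^{1/6}$ for $k=6$. From now on we assume that $j$ exists, unless we say otherwise.

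\begin{thm}\label{thm:structure}
There is a constant $C$ such that, for all sufficiently large $n$, every extremal hypergraph $\HH$ has a set $R$ of at most $C$ vertices with
\[
\HH-R=\CC_k(K_a\vee H).
\]
Here $H$ is admissible and covered, and its vertices can be numbered so that adjacent vertices differ by at most $C$. Every vertex outside $K_a$ lies in at most $C$ edges of $\HH$. If $j=1$, then $R=\emptyset$.
\end{thm}

As in~\cite{LO}, we call the vertices of $K_a$ \emph{hubs} and $H$ the \emph{light part}. For $j\ge2$ the set $R$ is needed already for $K_{s,t}$, where up to $j-1$ vertices can lie in no edge.

To describe the light part, put $w(H)=\EE(H)$ if $j\ge2$ and $w(H)=e(H)$ if $j=1$, and let $\omega$ be the supremum of $w(F)/|F|$ over repeatable $F$. Call $(\GG,k)$ \emph{critical} if there are arbitrarily large connected, covered, admissible graphs $H$ with $w(H)\ge(\omega-o(1))|H|$. Given a graph $G_0$ with a specified $a$-clique and a graph $F$, let $G_0[mF]$ be obtained by adding $m$ disjoint copies of $F$ and joining them completely to that clique.

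\begin{thm}\label{thm:periodic}
Suppose that $(\GG,k)$ is not critical. Then $c$ is algebraic, and there is an integer $N$ with the following property. For each residue class modulo $N$ there are graphs $G_0$ and $F$ such that, for all sufficiently large $n$ in that class, $\CC_k(G_0[mF])$ with $m=(n-|G_0|)/|F|$ is extremal. For these $n$ the value $\rho_k(n,\GG)$ is an algebraic function of $n$.
\end{thm}

Proposition~\ref{prop:criteria} gives simple tests for this hypothesis; they apply to $K_t$ and to $K_{s,t}$ with $t\ge4$. The hypothesis cannot be dropped. Let $L_\ell$ be a triangle with a pendant path of $\ell$ edges.

\begin{thm}\label{thm:log}
Let $k\ge3$, and let $\GG$ consist of all minors of the graphs $K_{k-2}\vee(mK_3\cup L_\ell)$ with $m,\ell\ge0$. For large $n$, every extremal hypergraph is $\CC_k\bigl(K_{k-2}\vee(mK_3\cup L_\ell)\bigr)$ for some $m$ and $\ell$ with
\[
\ell=\frac{\log n}{k\log\lambda}+O(1),\qquad \lambda=k-1+\sqrt{k(k-2)}.
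\]
\end{thm}

For a specific class, Theorem~\ref{thm:structure} often leaves little to do. The second part of the next corollary extends Tait's theorem on the Colin de Verdi\`ere parameter to every uniformity for which the problem is nontrivial.

\begin{cor}\label{cor:examples}
Let $n$ be sufficiently large.
\begin{enumerate}
\item[(i)] Let $M$ have vertex cover number $\tau\ge k$ and an edge whose deletion lowers this number. For $M$-minor-free shadows, the unique extremal hypergraph is $\CC_k(K_{\tau-1}\vee\overline{K_{n-\tau+1}})$.
\item[(ii)] Let $k\le t+1$. For shadows with Colin de Verdi\`ere parameter at most $t$, the unique extremal hypergraph is $\CC_k(K_{t-1}\vee P_{n-t+1})$.
\end{enumerate}
\end{cor}

Our stability argument follows that of Liu and O, but three facts about $K_{s,t}$ on which their proofs rest fail in general. The common neighborhood of the hubs may have unbounded degree, the class need not be closed under clique sums, and there may be no optimal block to compare with. We replace the first by Lemma~\ref{lem:contract}: a connected set that reaches many disjoint $j$-cliques of the light part could be contracted into a further hub. This forces the light part to be essentially one-dimensional, which lets us bound its capacity with only an additive constant error. To avoid the other two facts, we detach boundedly many $j$-cliques of the extremal graph itself, after which further copies can be added without leaving the class.

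Section~\ref{sec:tools} contains the tools, and Section~\ref{sec:light} studies admissible graphs. Theorems~\ref{thm:value} and~\ref{thm:structure} and Corollary~\ref{cor:examples} are proved in Section~\ref{sec:stab}, Theorem~\ref{thm:periodic} in Section~\ref{sec:residues}, and Theorem~\ref{thm:log} in Section~\ref{sec:log}.

\section{Definitions and tools}\label{sec:tools}

Implicit constants depend only on $k$ and $\GG$, and $f\asymp g$ means $f=\Theta(g)$. The \emph{weight} of a clique $F$ is $x^F$, and the \emph{mass} of a vertex set is the sum of $x_v^k$ over it. Let $h$ be the largest order of an excluded minor. By Mader's theorem~\cite{M}, there is $d$ such that every graph in $\GG$ is $d$-degenerate, that is, has a vertex ordering in which each vertex has at most $d$ later neighbors.

The first lemma is standard; compare~\cite{ZFL}.

\begin{lem}\label{lem:join}
The graph $K_b\vee H$ has an $M$ minor if and only if $H$ has an $M-S$ minor for some $S\subseteq V(M)$ with $|S|\le b$. Consequently, $K_b\vee mF\notin\GG$ for some $m$ if and only if there are an excluded minor $M$ and a set $S$ of at most $b$ of its vertices such that every component of $M-S$ is a minor of $F$. In that case one can take $m=h$.
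\end{lem}

\begin{proof}
Given a model of $M$, let $S$ consist of the vertices whose branch sets meet $K_b$. Conversely, use vertices of $K_b$ as the branch sets of $S$. For the consequence, note that a connected minor of $mF$ is a minor of $F$, and that $M-S$ has at most $h$ components.
\end{proof}

When $b=a$ we call $(M,S)$ a \emph{witness} for $F$. The lemma shows that $K_b\vee mK_\ell\in\GG$ for all $m$ if $b<\tau_\ell$, and that $K_b\vee hK_\ell\notin\GG$ if $b\ge\tau_\ell$. In particular $K_j$ is repeatable, while
\begin{equation}\label{eq:forbid}
K_{a+1}\vee hK_{\max(j-1,1)}\notin\GG .
\end{equation}

\begin{lem}\label{lem:codeg}
There is a constant $D$ such that any $i+1$ vertices of a graph in $\GG$ lie together in at most $D$ cliques of order $k$. If $j$ does not exist, this holds with $i=0$.
\end{lem}

\begin{proof}
By the sunflower lemma~\cite{ER}, among sufficiently many $k$-cliques through $i+1$ given vertices there are $h$ whose pairwise intersections all coincide. They form a subgraph $K_{k-\ell}\vee hK_\ell$ with $1\le\ell<k-i$. By~\eqref{eq:par} we have $\tau_\ell\le k-\ell$, so this subgraph is not in $\GG$.
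\end{proof}

Let $G\in\GG$ and let $A$ be a set of $a$ vertices. A \emph{petal} of $A$ is a $j$-clique in the common neighborhood of $A$. Let $T(A)$ be the union of the petals.

\begin{lem}\label{lem:contract}
Put $m_0=h+a+1$. There are no pairwise disjoint connected sets $X,Y_1,\dots,Y_{m_0}$ in $G-A$ such that each $Y_s$ contains a petal of $A$ and has a neighbor in $X$.
\end{lem}

\begin{proof}
Suppose such sets exist. Contract $X$ to a vertex $v$, and contract each $Y_s$ onto a petal $Q_s\subseteq Y_s$ along a spanning forest rooted at the vertices of $Q_s$. Then $v$ has a neighbor in each $Q_s$. Contract $Q_1,\dots,Q_{a+1}$ into distinct vertices of $A\cup\{v\}$, which makes this set a clique.

If $j=1$, the remaining $h$ petals are common neighbors of $A\cup\{v\}$. If $j\ge2$, contract into $v$ one of its neighbors in each remaining petal. The other $j-1$ vertices of that petal then become common neighbors of $A\cup\{v\}$. Both cases contradict~\eqref{eq:forbid}.
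\end{proof}

\begin{cor}\label{cor:deg}
After increasing $D$, the following holds. Let $A$ be a set of $a$ vertices, which is a clique if $j\ge2$. Then every vertex $v\notin A$ has at most $D$ neighbors in $T(A)$. In particular:
\begin{enumerate}
\item[(i)] if $j=1$, any $a+1$ vertices have at most $D$ common neighbors;
\item[(ii)] if $j\ge2$, then $|T(A)\cap T(A')|\le D$ for distinct $a$-cliques $A$ and $A'$;
\item[(iii)] every covered admissible graph has maximum degree at most $D$.
\end{enumerate}
\end{cor}

\begin{proof}
Each vertex lies in boundedly many petals: this is trivial for $j=1$, and is Lemma~\ref{lem:codeg} for $j\ge2$. So if $v$ has sufficiently many neighbors in $T(A)$, we can greedily choose $m_0$ disjoint petals, each avoiding $v$ and containing a neighbor of $v$. This contradicts Lemma~\ref{lem:contract} with $X=\{v\}$. For (ii), take $v\in A'\setminus A$. Parts (i) and (iii) are immediate.
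\end{proof}

Replication arguments like the next one are familiar from the study of edge densities in minor-closed classes; see Eppstein~\cite{E}.

\begin{lem}\label{lem:pump}
Let $G\in\GG$, let $A$ be a clique of $G$, and suppose that $G-A$ has $h$ components that are isomorphic to $F$ and completely joined to $A$. Adding any number of further such components gives a graph in $\GG$.
\end{lem}

\begin{proof}
Suppose that the enlarged graph contains a model of an excluded minor. At most $h$ of the copies of $F$ contain a whole branch set. Delete the other copies. Every branch set that loses a vertex meets $A$, and it stays connected because $A$ is a clique. If a deleted edge joined two branch sets, then both meet $A$, so they remain adjacent. We obtain a model in a graph isomorphic to a subgraph of $G$, a contradiction.
\end{proof}

The last tool is a local form of~\cite[Lemma~5.1]{LO}, proved in the same way.

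\begin{lem}\label{lem:tail}
Let $G\in\GG$, $x\in[0,1]^{V(G)}$ and $U\subseteq V(G)$, and suppose $x_v\le\eta$ for $v\notin U$. Let $Y\subseteq V(G)\setminus U$. The $k$-cliques inside $U\cup Y$ with fewer than $i$ vertices in $U$ have total weight
\[
O\Bigl(\eta\sum_{v\in Y}x_v^j+\eta\,|U|\max_{v\in Y}x_v^j\Bigr).
\]
\end{lem}

\begin{proof}
List the vertices of such a clique $F$ as $v_1,\dots,v_k$, starting with those in $U$ and continuing in nonincreasing order of coordinate. Then $v_i,\dots,v_k\in Y$, so $x^F\le\eta x_{v_{i+1}}^j$. Charge $F$ to the first vertex $u$ of $\{v_1,\dots,v_{i+1}\}$ in a degeneracy ordering. By Lemma~\ref{lem:codeg}, each vertex is charged at most $\binom diD$ times. If $u\in Y$, then $x_{v_{i+1}}\le x_u$, which gives the first term. The cliques charged to $U$ give the second.
\end{proof}

\section{Admissible graphs and the leading constant}\label{sec:light}

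Put $\sigma=k/i$. Optimizing over the scalar multiples of a vector gives
\begin{equation}\label{eq:cap}
\EE(H)=\max_{z\ge0}\Bigl\{\sigma S_j(H,z)-(\sigma-1)\sum_vz_v^k\Bigr\}.
\end{equation}
Hence $\EE$ is additive over components, and vertices that lie in no $j$-clique do not affect it.

At a maximizer in~\eqref{eq:cap}, $jz_v^k$ equals the sum of $z^Q$ over the $j$-cliques $Q\ni v$. If $H$ has maximum degree at most $D$, this equation at a largest coordinate shows that all coordinates are $O(1)$. So \emph{deleting a vertex from a graph of maximum degree at most $D$ lowers its capacity by $O(1)$}. Together with Corollary~\ref{cor:deg}(iii), this gives $\gamma<\infty$. Also $\gamma>0$, since $K_j$ is repeatable.

\begin{lem}\label{lem:layers}
There is a constant $b$ such that the vertices of every covered admissible graph $H$ can be partitioned into layers $V_0,V_1,\dots$ of size at most $b$, with each edge inside a layer or between consecutive layers.
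\end{lem}

\begin{proof}
We may assume that $H$ is connected. Let $V_\ell$ be the set of vertices at distance $\ell$ from a fixed root, so $|V_1|\le D$. For $\ell\ge2$, the set $X=V_0\cup\dots\cup V_{\ell-2}$ is connected. The closed neighborhood of a vertex of $V_\ell$ is connected, contains a $j$-clique, avoids $X$ and has a neighbor in $X$. If $|V_\ell|\ge m_0(D^2+1)$, then some $m_0$ of these neighborhoods are pairwise disjoint. This contradicts Lemma~\ref{lem:contract} in $K_a\vee H$.
\end{proof}

Let $\gamma_m$ be the maximum of $\EE(F)/|F|$ over repeatable graphs of order at most $m$.

\begin{prop}\label{prop:cap}
Every admissible graph $H$ satisfies $\EE(H)\le\gamma|H|+O(1)$. Moreover, $0\le\gamma-\gamma_m=O(1/m)$.
\end{prop}

\begin{proof}
We may assume that $H$ is covered. Scan its layers in order, and close the current interval of layers as soon as the graph it induces is not repeatable. Each closed interval has a witness $(M,S)$. If $h$ intervals had the same witness, then $H$ would have an $M-S$ minor, contrary to Lemma~\ref{lem:join}. There are finitely many witnesses, so there are $O(1)$ closed intervals.

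Delete the last layer of each closed interval. This lowers the capacity by $O(1)$ and leaves a disjoint union of repeatable graphs, whose capacity is at most $\gamma|H|$.

For the second statement, let $F$ be repeatable and covered. By deleting every $\ell$-th layer with a suitable offset, we remove at most $|F|/\ell$ vertices and leave repeatable components of order at most $b\ell$. Hence $\EE(F)/|F|\le\gamma_{b\ell}+O(1/\ell)$.
\end{proof}

For a nonnegative vector on a set $A$ of $a$ vertices, let $\pi_r$ be the $r$-th elementary symmetric polynomial in its coordinates, and let $\beta\le1$ be its mass. The inequalities of Maclaurin and of power means give $\pi_i\le\binom ai(\beta/a)^{i/k}$. Maximizing $\beta^{i/k}(1-\beta)^{j/k}$, we obtain
\begin{equation}\label{eq:hub}
k\,\pi_i\,\gamma^{i/k}(1-\beta)^{j/k}\le c,
\end{equation}
with equality if and only if every coordinate equals $(i/(ka))^{1/k}$.

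\begin{cor}\label{cor:lower}
$\rho_k(n,\GG)\ge cn^{i/k}-O(n^{i/k-1/2})$.
\end{cor}

\begin{proof}
Let $F$ attain $\gamma_m$ for $m=\lfloor\sqrt n\rfloor$. Let $H$ have $n-a$ vertices and consist of as many copies of $F$ as possible, together with isolated vertices. Then $H$ is admissible and $\EE(H)\ge\gamma n-O(\sqrt n)$. On $K_a\vee H$, use the equality case of~\eqref{eq:hub} on the hubs and an optimal vector of mass $j/k$ on $H$. This gives $\rho(\CC_k(K_a\vee H))\ge c(\EE(H)/\gamma)^{i/k}$.
\end{proof}

\begin{prop}\label{prop:criteria}
The pair $(\GG,k)$ is not critical if one of the following holds:
\begin{enumerate}
\item[(i)] some path is not admissible;
\item[(ii)] $j\ge3$ and $\tau_{j-2}=\tau_j$;
\item[(iii)] $j\le2$ and $\tau_4=\tau_j$.
\end{enumerate}
If $(\GG,k)$ is not critical, or if $j\le2$, then $\gamma$ is algebraic.
\end{prop}

\begin{proof}
Let $H$ be a large connected, covered, admissible graph. Its degrees are bounded, so it has a long geodesic path $P$. This proves (i).

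For (ii), choose $h$ vertices of $P$ at pairwise distance at least three, and a $j$-clique through each. These cliques are disjoint, and each meets $P$ in at most two vertices. Contracting $P$ shows that $K_{a+1}\vee hK_{j-2}\in\GG$, and so $\tau_{j-2}>a+1=\tau_j$.

Now let $j\le2$. By~\eqref{eq:forbid}, $H$ has no $K_{1,h}$ minor, and in particular it has fewer than $h$ leaves. Ding, Johnson and Seymour~\cite{DJS} proved that a connected graph $H$ with no $K_{1,h}$ minor and at least $h+2$ vertices has at most $|H|+\binom h2-h$ edges. Thus only $O(1)$ vertices of $H$ have degree greater than two. For $j=2$, a graph of maximum degree at most two has capacity at most its order, since $S_2\le\sum_vz_v^2$ and $\sigma z^2-(\sigma-1)z^k\le1$. Hence
\begin{equation}\label{eq:long}
w(H)\le|H|+O(1)\qquad(j\le2).
\end{equation}
Under (iii) the graph $K_4$ is repeatable, and $w(K_4)>4$; for $j=2$ take $z\equiv1$ in~\eqref{eq:cap}. This proves (iii).

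For the last statement we may assume $j\ge2$. Each $\EE(F)$ is algebraic by the Tarski--Seidenberg theorem~\cite{BCR}. By additivity, the supremum defining $\gamma$ may be restricted to connected covered graphs, so it is attained when $(\GG,k)$ is not critical. If $j=2$ and $(\GG,k)$ is critical, then $\gamma\le1$ by~\eqref{eq:long}. In that case all paths are admissible by (i), hence repeatable, and $\EE(P_m)\ge m-\sigma$ gives $\gamma=1$.
\end{proof}

\section{Stability, and the extremal hypergraphs}\label{sec:stab}

Let $\HH$ be extremal, with shadow $G$, spectral radius $\rho$ and Perron vector $x$. Since $\HH\subseteq\CC_k(G)$, the hypergraph $\CC_k(G)$ is also extremal and has $x$ as a Perron vector. The eigenequations state that $\rho x_v^k$ is the total weight of the $k$-cliques through $v$. Let $A$ consist of $a$ vertices with the largest coordinates, define $\pi_r$ and $\beta$ from these coordinates, and put
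\[
T=T(A),\qquad R=V(G)\setminus(A\cup T),\qquad H=G[T],\qquad \eta=\max_{v\notin A}x_v,\qquad \xi=n^{-1/k}.
\]

\begin{prop}\label{prop:stab}
As $n\to\infty$, we have $\rho=(c+o(1))n^{i/k}$, the coordinates on $A$ tend to $(i/(ka))^{1/k}$, and $\eta\to0$. Moreover $A$ is a clique for large $n$, and $|T|=n-o(n)$.
\end{prop}

\begin{proof}
Let $U=A\cup\{v:x_v>1/\log n\}$, so that $|U|=O(\log^kn)$, and let $\beta'$ be the mass of $U\setminus A$. H\"older's inequality gives $\sum_vx_v^j\le n^{i/k}$. So by Lemma~\ref{lem:tail}, the $k$-cliques with fewer than $i$ vertices in $U$ have weight $o(n^{i/k})$. At most $D|U|^{i+1}$ cliques have more than $i$ vertices in $U$.

If $j=1$, let $Z$ be the set of vertices outside $U$ with more than $a$ neighbors in $U$. If $j\ge2$, let $Z$ be the set of vertices outside $U$ that lie in $T(B)\cap T(B')$ for two distinct $i$-cliques $B,B'\subseteq U$. Corollary~\ref{cor:deg} gives $|Z|\le D|U|^{2a}$, and at most $D|U|^i|Z|$ cliques meet $Z$ and have $i$ vertices in $U$. Consequently $\rho=kP+o(n^{i/k})$, where $P$ is the weight of the $k$-cliques that avoid $Z$ and have exactly $i$ vertices in $U$.

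Suppose $j=1$. For $v\notin U\cup Z$, let $q_v$ be the weight of the $i$-cliques in $N(v)\cap U$. Then $q_v\le\pi_i$, and H\"older's inequality gives
\begin{equation}\label{eq:j1}
P\le\Bigl(\sum_vq_v^{k/i}\Bigr)^{i/k}(1-\beta-\beta')^{1/k}.
\end{equation}
Suppose $j\ge2$. For the $i$-cliques $B\subseteq U$, the sets $V_B=T(B)\setminus(U\cup Z)$ are pairwise disjoint and induce admissible graphs. Let $W_B$ be the mass of $V_B$. Proposition~\ref{prop:cap} gives
\begin{equation}\label{eq:j2}
P\le\sum_Bx^B(\gamma|V_B|)^{i/k}W_B^{j/k}+O(|U|^i),
\end{equation}
where $x^B\le x^A=\pi_i$. In both cases, using H\"older's inequality for~\eqref{eq:j2}, we get
\[
\rho\,n^{-i/k}\le k\,\pi_i\,\gamma^{i/k}(1-\beta-\beta')^{j/k}+o(1).
\]
The left side is at least $c-o(1)$ by Corollary~\ref{cor:lower}. By~\eqref{eq:hub} and compactness, it tends to $c$, the coordinates on $A$ have the stated limit, and $\beta'\to0$. Hence $\eta\to0$.

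If $j\ge2$, the terms of~\eqref{eq:j2} with $B\ne A$ have $x^B\le\eta$, so they sum to $o(n^{i/k})$. Thus $A$ is a clique and $|V_A|=n-o(n)$.

If $j=1$, the terms of $q_v$ that involve $U\setminus A$ sum to $O(\eta)$. Since $i\ge2$, we have $q_v\le\pi_i-\Omega(1)$ whenever $v\notin T$ or $A$ is not a clique. Now~\eqref{eq:j1} gives the same conclusion.
\end{proof}

For large $n$, then, $G-R=K_a\vee H$, and $H$ is covered and admissible. We compare $G$ with other graphs by means of
\[
\Phi(G',y)=S_k(G',y)-\frac\rho k\sum_vy_v^k .
\]
Extremality says that
\begin{equation}\label{eq:ext}
\Phi(G',y)\le0=\Phi(G,x)\qquad\text{for all $n$-vertex }G'\in\GG\text{ and all }y\ge0.
\end{equation}

\begin{prop}\label{prop:R}
We have $|R|=O(1)$ and $\eta=O(\xi)$, and $G-A$ has bounded maximum degree. If $j=1$, then $R=\emptyset$ for large $n$.
\end{prop}

\begin{proof}
Since $\rho\asymp\xi^{-i}$ and $\pi_i\asymp1$, a new petal with a suitable constant coordinate adds to $\Phi$ the amount
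\begin{equation}\label{eq:g}
g=\max_{t\ge0}\Bigl(\pi_it^j-\frac{j\rho}{k}t^k\Bigr)\asymp\xi^j .
\end{equation}
Let $K$ be a large constant, to be fixed below. Put $\mu=|R|$ and $X=\{v\in T:x_v>K\xi\}$, and let $W$ be the mass of $R\cup X$. We modify $(G,x)$ in three steps.

\emph{Step 1: delete $R$, and set the coordinates on $X$ to zero.} The norm term of $\Phi$ gains $\rho W/k$. The lost cliques are of three kinds.

First consider those that meet $R$ and have $i$ vertices in $A$. There are none if $j\ge2$, by the definition of $T$. If $j=1$, each $r\in R$ misses a vertex of $A$. So for a constant $\delta\in(0,1)$, those through $r$ have weight at most
\[
(1-\delta)\pi_ix_r\le(1-\delta)\Bigl(g+\frac\rho kx_r^k\Bigr),
\]
by~\eqref{eq:g}. Taking $\delta=1/2$ when $j\ge2$, the loss is at most $(1-\delta)(\mu g/j+\rho W/k)$ in both cases.

Next consider those that meet $R$ and have fewer than $i$ vertices in $A$. Let $Y$ consist of $R$ and its neighbors in $T$, so that $|Y|\le(D+1)\mu$ by Corollary~\ref{cor:deg}. We have $x_v^j\le\xi^{-i}x_v^k+\xi^j$ for $v\in R\cup X$, and $x_v^j\le K^j\xi^j$ for the other $v\in Y$. By Lemma~\ref{lem:tail} with $U=A$, the loss is
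\[
O\Bigl(\eta\sum_{v\in Y}x_v^j\Bigr)=O\bigl(\eta(\rho W+K^j\mu g)\bigr)=o(\rho W+\mu g).
\]

Finally consider those that avoid $R$ and meet $X$. Such a clique has at least $j$ vertices in $T$, and the one with the largest coordinate, say $v$, lies in $X$. The weight of the clique is at most $x_v^j\le K^{-i}\xi^{-i}x_v^k$. Each $v$ lies in $O(1)$ such cliques, so the loss is $O(K^{-i}\rho W)$. Fix $K$ so that this is at most $\delta\rho W/(2k)$.

For large $n$, the gain $\rho W/k$ covers all the losses involving $W$. Thus Step~1 lowers $\Phi$ by at most $(1-\delta/2)\mu g/j$.

\emph{Step 2: detach $h$ petals.} Choose $h$ disjoint petals, and delete the edges of $H$ that leave any of them. This destroys $O(1)$ cliques of order $k$. Each has at least $\max(j,2)$ vertices in $T$, where all coordinates are now at most $K\xi$. The loss is $O(\xi^{\max(j,2)})$.

\emph{Step 3: restore the order.} Add $\lfloor\mu/j\rfloor$ new petals, each contributing $g$, and fewer than $j$ isolated vertices with coordinate zero, so that there are again $n$ vertices. By Lemma~\ref{lem:pump} and closure under subgraphs, the new graph lies in $\GG$.

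Now~\eqref{eq:ext} gives
\[
\lfloor\mu/j\rfloor\,g\le(1-\delta/2)\,\mu g/j+O\bigl(\xi^{\max(j,2)}\bigr).
\]
Hence $\mu=O(1)$. If $j=1$, we even get $\mu=O(\xi)$, so $\mu=0$ for large $n$.

It follows that $G-A$ has maximum degree at most $D+\mu$. A $k$-clique not contained in $A$ has at least $j$ vertices outside $A$. So the eigenequation at a vertex $v\notin A$ with $x_v=\eta$ gives $\rho\eta^k=O(\eta^j)$, that is, $\eta=O(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
If $j$ does not exist, every vertex lies in at most $D$ edges by Lemma~\ref{lem:codeg}. The arithmetic-geometric mean inequality in~\eqref{eq:var} then gives $\rho\le D$.

Otherwise the lower bound is Corollary~\ref{cor:lower}. For the upper bound, the $k$-cliques with exactly $i$ vertices in $A$ avoid $R$. By Proposition~\ref{prop:cap} and~\eqref{eq:hub}, their weight is at most
\[
\pi_i\,\EE(H)^{i/k}(1-\beta)^{j/k}\le\frac ck\,n^{i/k}+O(1).
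\]
The cliques inside $A$ have weight $O(1)$. By Proposition~\ref{prop:R}, there are $O(n)$ other cliques, each of weight $O(\xi^{j+1})$, and $n\xi^{j+1}=n^{(i-1)/k}$.

Algebraicity follows from Proposition~\ref{prop:criteria}. Repeatability is decidable by Lemma~\ref{lem:join}, so each $\gamma_m$ can be computed by real quantifier elimination. The constants in Proposition~\ref{prop:cap} are effective, so $\gamma$ and $c$ can be computed to any precision.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The vector $x$ is positive on $A\cup T$. Indeed, if a petal had $q\ge1$ zero coordinates, raising them to a small value $t$ would increase $\Phi$ by at least a positive multiple of $t^q$ minus a multiple of $t^k$. Since $q\le j<k$, this contradicts~\eqref{eq:ext}.

So every $k$-clique of $G-R$ has positive weight. It must be an edge of $\HH$, because $\rho(\CC_k(G))=\rho(\HH)$. The other assertions follow from Proposition~\ref{prop:R} and Lemma~\ref{lem:layers}, numbering the vertices layer by layer.
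\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
In (i) we have $j=1$ and $a=\tau-1$. Some $a$ vertices of $M$ cover all its edges but one. By Lemma~\ref{lem:join}, every large admissible graph is edgeless, and Theorem~\ref{thm:structure} applies.

For (ii) we use three facts from~\cite{HLS}. The parameter is minor-monotone, it is at most one exactly for disjoint unions of paths, and it increases by one when a dominating vertex is added to a graph with an edge. Hence $\tau_1=\tau_2=t$ and $a=t-1$, and the admissible graphs are the disjoint unions of paths. If $k\le t$, then $j=1$ and $R=\emptyset$.

If $k=t+1$, then $j=2$. Suppose $R\ne\emptyset$. The cliques meeting $R$ have weight $O(\xi^3)$. Let $v\in T$ have the largest coordinate. Then $x_v\asymp\xi$ and $\rho x_v^k\le2\pi_ix_v^2+O(\xi^3)$. Delete $R$, split $v$ into two consecutive vertices of its path, both with coordinate $x_v$, and restore the order with isolated vertices. This increases $\Phi$ by at least $(1-2/k)\pi_ix_v^2-O(\xi^3)>0$, a contradiction.

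In both cases $\HH$ is contained in the connected hypergraph $\CC_k(K_{t-1}\vee P_{n-t+1})$, whose Perron vector is positive. Extremality forces equality.
\end{proof}

\section{All residues in the noncritical case}\label{sec:residues}

We keep the notation of Section~\ref{sec:stab}. For a graph $J$ of bounded maximum degree, put
\begin{equation}\label{eq:phi}
\varphi(J)=\max_{y\ge0}\Bigl\{\sum_{r=j}^k\pi_{k-r}S_r(J,y)-\frac\rho k\sum_vy_v^k\Bigr\}.
\end{equation}
The maximum exists for large $n$, since $\rho\to\infty$. It is the largest possible contribution to $\Phi$ of a copy of $J$ that is joined to $A$ and to nothing else.

\begin{lem}\label{lem:phi}
There are numbers $g_0$ and $\kappa\asymp\xi^{\max(j,2)}$, independent of $J$, such that
\[
\varphi(J)=g_0|J|+\kappa\bigl(w(J)+O(\xi|J|)\bigr).
\]
\end{lem}

\begin{proof}
The largest coordinate $y_v$ of a maximizer satisfies $\rho y_v^k=O(y_v^j+y_v^k)$, so it is $O(\xi)$.

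Let $j\ge2$. The terms with $r>j$ are nonnegative and sum to $O(\xi^{j+1}|J|)$. Choose $t\asymp\xi$ with $\pi_it^j/\sigma=\rho t^k/(k(\sigma-1))$, and call this common value $\kappa$. The substitution $y=tz$ turns the remaining terms into $\kappa$ times the expression in~\eqref{eq:cap}. This proves the claim with $g_0=0$.

Let $j=1$, and let $t$ attain the maximum in~\eqref{eq:g}. At a maximizer in~\eqref{eq:phi}, every vertex satisfies $\rho y_v^{k-1}=\pi_i+O(\xi)$, so $y_v=t(1+O(\xi))$. Hence
\[
\varphi(J)\le g|J|+\pi_{k-2}t^2e(J)+O(\xi^3|J|),
\]
and the constant vector $t$ gives the matching lower bound. Take $g_0=g$ and $\kappa=\pi_{k-2}t^2$.
\end{proof}

\begin{prop}\label{prop:bounded}
If $(\GG,k)$ is not critical, the components of $G-A$ have bounded order.
\end{prop}

\begin{proof}
By hypothesis there are a repeatable graph $F_0$ and constants $\varepsilon>0$ and $b_0$ such that, with $\omega_0=w(F_0)/|F_0|$, every component $J$ of $H$ with $|J|>b_0$ has $w(J)\le(\omega_0-2\varepsilon)|J|$. By Proposition~\ref{prop:R}, the cliques meeting $R$ have weight $O(\kappa)$.

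Compare $G$ with the join of $A$ to a union of copies of $F_0$ and $O(1)$ isolated vertices. By~\eqref{eq:ext} and Lemma~\ref{lem:phi}, we get $w(H)\ge(\omega_0-o(1))n$. Since $w(J)=O(|J|)$, a positive proportion of the vertices lie in components $J$ with $w(J)\ge(\omega_0-\varepsilon)|J|$, and these have order at most $b_0$. So one such graph $F_1$ occurs $\Omega(n)$ times as a component of $H$. Only $O(1)$ of its copies have a neighbor in $R$.

Let $J$ be a component of $H$ with $|J|>b_0$. Replace it by $\lfloor|J|/|F_1|\rfloor$ copies of $F_1$ and fewer than $|F_1|$ single vertices, all joined to $A$. The new graph is in $\GG$ by Lemma~\ref{lem:pump}. By Lemma~\ref{lem:phi}, $\Phi$ increases by at least
\[
\kappa\bigl(\varepsilon|J|-O(\xi|J|)-O(1)\bigr).
\]
Thus $|J|=O(1)$. The result follows because $|R|$ and the degrees in $G-A$ are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
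The constant $c$ is algebraic by Proposition~\ref{prop:criteria}. Call a graph \emph{frequent} if it occurs at least $h$ times as a component of $G-A$ disjoint from $R$. By Proposition~\ref{prop:bounded}, such components contain all but $O(1)$ vertices.

Choose a frequent graph $F$ that maximizes $\varphi(F)/|F|$. For each other frequent graph $F'$, replace $|F|$ copies of $F'$ by $|F'|$ copies of $F$ for as long as possible. The graph stays in $\GG$ by Lemma~\ref{lem:pump}, and with optimal coordinates on the new copies $\Phi$ does not decrease. We obtain an extremal hypergraph $\CC_k(G_0[mF])$ in which $|G_0|$ and $|F|$ are bounded, and $G_0[m'F]\in\GG$ for all $m'$. So finitely many such families supply an extremal hypergraph for every large $n$.

In each family, the copies of $F$ lie in one component of the hypergraph. By uniqueness of the Perron vector of that component, the maximum in~\eqref{eq:var} is attained by a vector that is the same on all copies. Therefore
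\[
\rho(\CC_k(G_0[mF]))=k\max\bigl\{P_0(y)+mP_1(y,z):\ y,z\ge0,\ \|y\|_k^k+m\|z\|_k^k=1\bigr\}
\]
for fixed polynomials $P_0$ and $P_1$. By the Tarski--Seidenberg theorem, the right side is a semialgebraic function of the real variable $m$, and hence of $n$. A semialgebraic function of one variable is eventually an algebraic function of constant sign~\cite{BCR}. Applying this to differences, we see that our finitely many functions are eventually ordered.

Let $N$ be a common multiple of the orders $|F|$. On a residue class modulo $N$, the same families are available for all large $n$, and one of them is eventually best.
\end{proof}

\section{A class with logarithmic tails}\label{sec:log}

In this section $j=2$ and $\sigma=k/(k-2)$. For $0\le\varepsilon\le1/2$ and a graph $J=mK_3\cup L_\ell$, put
\[
\psi(J)=\max_{z\ge0}\Bigl\{\sigma S_2(J,z)+\varepsilon S_3(J,z)-(\sigma-1)\sum_vz_v^k\Bigr\}.
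\]
When $\varepsilon=0$, triangles and long paths both contribute one unit per vertex. A triangle has an advantage of order $\varepsilon$. The next lemma shows that lengthening a tail has an exponentially small advantage, and the theorem comes from balancing the two. Note that $\lambda+1/\lambda=2(k-1)$.

\begin{lem}\label{lem:increment}
Uniformly in $\varepsilon$ and $\ell\ge0$, we have $\psi(L_{\ell+1})-\psi(L_\ell)-1\asymp\lambda^{-\ell}$. Moreover $\psi(K_3)-3\asymp\varepsilon$.
\end{lem}

\begin{proof}
Let $z$ be a maximizer for $L_\ell$. It is positive because $L_\ell$ is connected. At each vertex $v$, the value $2z_v^{k-1}$ is the sum of the neighboring coordinates, plus $\varepsilon/\sigma$ times the product of the other two triangle coordinates if $v$ lies on the triangle.

This equation at a largest and at a smallest coordinate gives $1/2\le z_v\le2$ for all $v$. At a smallest coordinate of the triangle, it gives $z_v\ge1$ on the triangle. For $\ell=0$, since $\EE(K_3)=3$ is attained at $z\equiv1$, we obtain $3+\varepsilon\le\psi(K_3)\le3+8\varepsilon$.

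Write $z_0,\dots,z_\ell$ for the coordinates along the tail, starting at the vertex of attachment. Put $z_{\ell+1}=0$ and $y_t=z_t-1$. If $\ell\ge1$, then $z_0^{k-1}\ge5/4$, so $y_0\asymp1$. For $1\le t\le\ell$,
\[
y_{t-1}+y_{t+1}=\theta_ty_t,\qquad \theta_t=2(1+z_t+\dots+z_t^{k-2}).
\]
Here $\theta_t\ge3$ and $\theta_t=2(k-1)+O(|y_t|)$. Let $p$ be the last index with $y_p\ge0$, and put $\Delta=z_p-z_{p+1}>0$. We claim that
\begin{equation}\label{eq:Delta}
\Delta^2\asymp\lambda^{-\ell}.
\end{equation}

This is clear for $\ell=0$, so let $\ell\ge1$. Consider either of the sequences
\[
u_s=y_{p+1-s}\quad(0\le s\le p+1),\qquad u_s=-y_{p+s}\quad(0\le s\le\ell+1-p).
\]
In both, $u_0\le0\le u_1$ and $u_1-u_0=\Delta$, and the last term is of order $1$. If that term is $u_1$, then $\Delta\asymp1$. Otherwise the recurrence gives $u_2\asymp\Delta$ and $u_{s+1}\ge2u_s$ for $s\ge1$, so $\sum_s|u_s|=O(1)$. For $s\ge2$ the ratios $r_s=u_{s+1}/u_s$ are bounded and at least $2$, and
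\[
|r_s-\lambda|\le\tfrac14|r_{s-1}-\lambda|+O(u_s)\qquad(s\ge3).
\]
Hence $\sum_s|r_s-\lambda|=O(1)$, and $u_s\asymp\Delta\lambda^s$ for $s\ge2$. The two sequences therefore give $\Delta\asymp\lambda^{-p}$ and $\Delta\asymp\lambda^{-(\ell-p)}$. This proves~\eqref{eq:Delta}.

Now insert a vertex between two consecutive tail coordinates $u$ and $v$, allowing $v=z_{\ell+1}=0$. Give it the coordinate $q^{1/(k-1)}$, where $q=(u+v)/2$. The objective changes by
\begin{equation}\label{eq:insert}
f(q)+\frac\sigma4(u-v)^2,\qquad f(q)=(\sigma+1)q^{k/(k-1)}-\sigma q^2 .
\end{equation}
Since $f'(q)=2\sigma(q^{1/(k-1)}-q)$, we have $f\le f(1)=1$ and $f'(1)=0$. Also $f''\ge-2\sigma(1-\frac1{2k})$ on $(0,2]$. For $(u,v)=(z_p,z_{p+1})$ we have $|q-1|\le\Delta/2$, so
\[
\psi(L_{\ell+1})-\psi(L_\ell)\ge1+\frac{\sigma}{8k}\Delta^2 .
\]

Conversely, let $\ell\ge1$, and suppress a tail vertex whose index $t$ lies in $\{p,p+1\}\cap[1,\ell]$. Since $2z_t^{k-1}=z_{t-1}+z_{t+1}$, the loss is~\eqref{eq:insert} with $(u,v)=(z_{t-1},z_{t+1})$. The recurrence gives $|u-v|=O(\Delta)$, so
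\[
\psi(L_\ell)-\psi(L_{\ell-1})\le1+O(\Delta^2).
\]
By~\eqref{eq:Delta}, these two bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Every large graph in $\GG$ has $k-2$ vertices whose deletion leaves a minor of some $mK_3\cup L_\ell$. Such a minor consists of triangles, paths and at most one spanning subgraph of some $L_{\ell'}$. By linking the paths into one tail, we see that it is a spanning subgraph of some $m''K_3\cup L_{\ell''}$. It follows that $j=2$ and $a=i=k-2$.

Each hypergraph $\CC_k(K_{k-2}\vee(mK_3\cup L_\ell))$ is connected, so its proper subhypergraphs have smaller spectral radius. Hence every extremal hypergraph has this form, with light part $H=mK_3\cup L_\ell$.

The substitution in the proof of Lemma~\ref{lem:phi} turns~\eqref{eq:phi} into the exact identity $\varphi=\kappa\psi$, with
\[
\varepsilon=\pi_{k-3}t^3/\kappa\asymp n^{-1/k}.
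\]
By~\eqref{eq:ext}, $H$ maximizes $\psi$ among the graphs $m'K_3\cup L_{\ell'}$ of the same order.

If $\ell\ge3$, compare $L_\ell$ with $K_3\cup L_{\ell-3}$. Lemma~\ref{lem:increment} gives $\varepsilon=O(\lambda^{-\ell})$, and this is trivial for $\ell<3$. So $\ell=O(\log n)$, and $m\ge1$. Comparing $K_3\cup L_\ell$ with $L_{\ell+3}$ now gives $\lambda^{-\ell}=O(\varepsilon)$. Therefore $\lambda^\ell\asymp n^{1/k}$, as claimed.
\end{proof}

\section{Concluding remarks}\label{sec:remark}

Theorems~\ref{thm:value} and~\ref{thm:structure} show that the join structure found in~\cite{LO} for two kinds of excluded minor is a consequence of closure under minors alone. For a noncritical pair, Theorem~\ref{thm:periodic} also gives the form of the exact answer for every residue. It does not identify the bounded graphs $G_0$ and $F$ for a given class. That requires a separate analysis, such as the one in~\cite{LO} that produces the complement of the Petersen graph.

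For critical pairs we do not have a complete classification of the light parts. Theorem~\ref{thm:log} shows that one would have to allow pieces whose order is neither bounded nor linear in $n$. We also do not know whether $c$ is always algebraic; by Proposition~\ref{prop:criteria}, only critical pairs with $j\ge3$ remain. The corresponding question for edge densities was settled by Kapadia and Norin~\cite{KN}, who proved that the limiting density of a proper minor-closed class is rational.

\end{document}
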